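\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Interaction-induced Metals in 2D: Exact Conductivity of Gapped Bosons and Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the collision-limited conductivity of a clean, gapped 2D system as $T\to0$ from the full linearized Boltzmann equation, with no relaxation-time approximation and no $1/N$ expansion. The conductivity lies in an explicit disc in the complex plane that depends only on the particle-hole $S$-matrix. For ordinary bosons this excludes the proposed Bose-metal value $(2/\pi)\sigma_Q$, where $\sigma_Q=e^{*2}/h$. We find instead $\sigma\ge(\pi/2)\sigma_Q$ and, with particle-hole symmetry, $\sigma=(\sigma_Q/2\pi)[\ln^2(T_0/T)+8.28+o(1)]$. A finite limit does exist when particles and holes braid nontrivially. For Abelian anyons it is $\sigma_{xx}=\pi\sigma_Q$, independent of the statistical angle, the masses and the short-range forces. For non-Abelian anyons it measures the monodromy of the pair. Extrinsic relaxation restores activated behavior in every case.
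\end{abstract}

\maketitle

A gapped system has exponentially few carriers at low temperature, yet it need not insulate. If it is clean, the carriers have only each other to scatter from, and their density drops out of the conductivity. Dalidovich and Phillips \cite{dp} made this observation for the phase-disordered side of the superconductor-insulator transition. They found a Bose metal with $\sigma(T\to0)=(2/\pi)\sigma_Q$, where $\sigma_Q=e^{*2}/h$ and $e^*=2e$. In this paper we determine exactly what remains once the density has cancelled. The answer is set by the threshold behavior of planar scattering. Short-range scattering switches off logarithmically at low energy, so the conductivity of ordinary bosons diverges. Aharonov-Bohm scattering is equally strong at all energies, so anyons form a metal whose conductivity is fixed by their charge and braiding.

The kinetic approach to this transition is due to Damle and Sachdev \cite{ds}. It has since been applied to critical anyons \cite{sachdev} and to the Mott transition of fermions \cite{wk}. In the gapped regime, the result of Ref.~\cite{dp} rests on the leading order in $1/N$ and on a relaxation time. The same cancellation of densities was later found variationally in gapped graphene, where Coulomb scattering gives $\sigma\propto T$ \cite{gsv}. The closest precedent for our bosonic result is the variational spin diffusivity of the 2D Fermi gas \cite{bruun,ekf}. Bruun's classical formula already contains a squared logarithm, and it is equivalent to the lower bound in Eq.~(\ref{real}) below. We add a matching upper bound and the exact constant term. A thermal gas of doped anyons was modelled semiclassically in Ref.~\cite{shi}. To our knowledge, the intrinsic conductivity of a gapped anyon phase has not been obtained before.

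As in Refs.~\cite{dp,ds}, the Boltzmann equation is our starting point, and we do not derive it from many-body dynamics. We use it in its low-temperature form, with classical statistics, isotropic parabolic bands and the exact two-body $S$-matrix. Our bounds and limits are statements about that equation. Set $\hbar=k_B=1$, so that $e^{*2}=2\pi\sigma_Q$. The carriers are particles and holes, $s=\pm$, with charges $se^*$, masses $m_s$ and reduced mass $\mu$. Neutrality gives them equal densities $n\propto Te^{-\Delta/T}$, and we assume that all other excitations cost more than $\Delta$. For the Ginzburg-Landau action of Ref.~\cite{dp}, $\Delta=m_\pm=m$.

Write planar vectors as complex numbers. A particle-hole pair has relative velocity $u=v_+-v_-=|u|e^{i\alpha}$, momentum $k=\mu|u|$ and energy $E=\mu|u|^2/2=Tx$. A collision multiplies partial wave $l$ by a phase $S_l(E)$. The observable $e^{ij\alpha}$ is the operator $\sum_l|l+j\rangle\langle l|$, so a collision changes it by $\sum_l(S^*_{l+j}S_l-1)|l+j\rangle\langle l|$. A beam of density $n$ and direction $\alpha$ supplies the flux matrix $(n/\mu)e^{-i(l-l')\alpha}$, since the flux per partial wave is $n|u|/k$. Taking the trace shows that $e^{ij\alpha}$ decays at the rate $(n/\mu)Z_j$, where
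\begin{equation}\label{Z}
\begin{split}
Z_j(E)&=\sum_l\left(1-S^*_{l+j}S_l\right),\\
\re Z_j&=\tfrac12\sum_l|S_{l+j}-S_l|^2\ge0 .
\end{split}
\end{equation}
When the total cross section is finite, $Z_j/k$ is the usual integral of the differential cross section against $1-e^{ij\beta}$, with $\beta$ the deflection angle. Equation (\ref{Z}) also stays finite for Aharonov-Bohm scattering. The real and imaginary parts of $Z_1$ are the familiar partial-wave sums for the longitudinal and transverse force on a vortex \cite{sonin}.

Apply a field $\mathcal E e^{-i\omega t}$ with $\im\omega\ge0$, and write the distributions as $f_s=f_s^0(1+2\re\phi_s)$. Let $\av$ be the Maxwell average over one particle and one hole. Define $\Phi=\phi_+(v_+)+\phi_-(v_-)=\sum_j\Phi_je^{ij\alpha}$, and define $\Psi$ in the same way from test functions $\psi_s$. The linearized kinetic equation states that, for all $\psi$,
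\begin{multline}\label{kin}
-i\omega\sum_s\av[\psi_s\phi_s]+\frac n\mu\sum_j\av[Z_j\Psi_j\Phi_{-j}]\\
+K(\psi,\phi)=\frac{e^*\mathcal E}{2T}\,\av[\Psi\bar u].
\end{multline}
Here $K$ describes collisions between like carriers. We need only two of its properties. It conserves momentum, so it vanishes for $\psi_s\propto v_s$. It produces entropy, so $\re K(\bar\phi,\phi)\ge0$. The $\phi_s$ have zero mean, and the current is
\begin{equation}
e^*n\,\av[u\Phi]=\sigma\mathcal E,\qquad \sigma=\sigma_{xx}+i\sigma_{yx}.
\end{equation}

All our results rest on one inequality. Put $Z(x)=Z_1(Tx)-i\omega\mu/n$ and $R=\re Z$. With the average $\langle F\rangle=\int_0^\infty xe^{-x}F(x)\,dx$, define
\begin{equation}
A=\langle1/R\rangle,\quad B=\langle|Z|^2/R\rangle,\quad C=\langle Z/R\rangle .
\end{equation}
If $A$ and $B$ are finite, every solution of Eq.~(\ref{kin}) with finite entropy production obeys
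\begin{equation}\label{disc}
\left|\frac{\sigma}{\pi\sigma_Q}-A-\frac{\bar C^2}{B}\right|\le A-\frac{|C|^2}{B}.
\end{equation}
This holds for any mass ratio and any $K$, and it does not require time-reversal symmetry. If $Z$ is constant, the disc shrinks to the point $\sigma=2\pi\sigma_Q/Z$. If $Z$ is real, it gives
\begin{equation}\label{real}
\frac{2\pi}{\langle Z\rangle}\le\frac{\re\sigma}{\sigma_Q}\le2\pi\left\langle\frac1Z\right\rangle .
\end{equation}
The two ends are the first Chapman-Enskog approximation and the Lorentz-gas formula \cite{cc}. Two-sided bounds for symmetric collision operators go back to Ref.~\cite{jsw}. The anyon problem needs Eq.~(\ref{disc}) because its collision operator is not symmetric.

To prove Eq.~(\ref{disc}), resolve the current in energy by defining $w(x)$ through
\begin{equation}
\av[u\Phi\,|\,x]=(e^*\mathcal E/n)\,x\,w(x).
\end{equation}
Since $x$ has density $e^{-x}$, we have $\sigma=2\pi\sigma_Q\langle w\rangle$. First take $\psi_s=sv_s$ in Eq.~(\ref{kin}). Then $\Psi=u$, only $j=1$ contributes, and $K$ drops out. With $\av|u|^2=2T/\mu$ we get the force balance
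\begin{equation}\label{force}
\langle Zw\rangle=1 .
\end{equation}
Next take $\psi=\bar\phi$ and keep the real part. The right side is $e^{*2}|\mathcal E|^2\re\langle w\rangle/2Tn$. Every term on the left is nonnegative, and $\sum_s\av|\phi_s|^2=\av|\Phi|^2\ge\av|\Phi_{-1}|^2$. The left side is therefore at least $(n/\mu)\av[R|\Phi_{-1}|^2]$. Now $\av[u\Phi|x]=|u|\,\av[\Phi_{-1}|x]$, so Jensen's inequality gives
\begin{equation}
\av\left[|\Phi_{-1}|^2\,\big|\,x\right]\ge\frac{e^{*2}|\mathcal E|^2\mu}{2Tn^2}\,x|w|^2 .
\end{equation}
Combining the two sides, we obtain
\begin{equation}\label{diss}
\langle R|w|^2\rangle\le\re\langle w\rangle .
\end{equation}

Now use the inner product $(f,g)=\langle R\bar fg\rangle$ and the vectors $a=1/R$ and $b=\bar Z/R$. They satisfy $\|a\|^2=A$, $\|b\|^2=B$ and $(b,a)=C$, with $\re C=1$. Put $\xi=w-a/2$. Equation (\ref{diss}) becomes $\|\xi\|^2\le A/4$, and Eq.~(\ref{force}) becomes $(b,\xi)=1-C/2=\bar C/2$. Splitting off the components along $b$ gives
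\begin{equation}
\langle w\rangle=(a,w)=\frac A2+\frac{\bar C^2}{2B}+(a_\perp,\xi_\perp).
\end{equation}
Here $\|a_\perp\|^2=A-|C|^2/B$ and $\|\xi_\perp\|^2\le\|a_\perp\|^2/4$. The Cauchy-Schwarz inequality now yields Eq.~(\ref{disc}).

Consider ordinary bosons at $\omega=0$. Near threshold only the $s$ wave scatters, with a phase shift of the form
\begin{equation}\label{log}
\pi\cot\delta=\ln(E/E_0),
\end{equation}
up to corrections that vanish as powers of $E$. This form is nonperturbative. It follows from unitarity and analyticity in a massive $(2+1)$-dimensional field theory, except in nongeneric cases where $\delta$ vanishes faster \cite{ckmw,bi}. The coupling enters only through $E_0$. Equation (\ref{Z}) gives $Z_j=4\sin^2\delta\le4$ for all $j\ne0$. Hence, throughout the $s$-wave regime,
\begin{equation}
\sigma\ge\frac\pi2\,\sigma_Q .
\end{equation}
The value $(2/\pi)\sigma_Q$ would require more scattering than unitarity allows.

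Define $T_0=e^{\gamma-1}E_0$, where $\gamma$ is Euler's constant, and put $\Lambda=\ln(T_0/T)$ and $y=\ln x+\gamma-1$. Then $\langle y\rangle=0$, $\langle y^2\rangle=\pi^2/6-1$, and $Z=(4\pi^2/\Lambda^2)\,\eta$ with
\begin{equation}\label{eta}
\eta=\frac{\Lambda^2}{\pi^2+(\Lambda-y)^2}=1+\frac{2y}\Lambda+\frac{3y^2-\pi^2}{\Lambda^2}+\cdots .
\end{equation}
Treating $|y|<\Lambda/2$ and $|y|\ge\Lambda/2$ separately shows that each remainder is bounded by the next power of $1/\Lambda$ times a polynomial in $|y|$. All moments of $y$ are finite, so the expansion holds in every $L^p$ with $p<\infty$. Equation (\ref{real}) becomes
\begin{equation}\label{window}
\frac{\pi^2}2+3+O(\Lambda^{-1})\le\frac{2\pi\sigma}{\sigma_Q}-\Lambda^2\le\frac{7\pi^2}6-1 .
\end{equation}
For any mass ratio, this fixes every divergent term and confines the constant to $[7.93,10.52]$. With particle-hole symmetry, as in Ref.~\cite{dp}, we can evaluate the constant:
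\begin{align}
\sigma&=\frac{\sigma_Q}{2\pi}\left[\ln^2\frac{T_0}T+c+o(1)\right],\label{main1}\\
c&=\frac{\pi^2}2+3+\sum_{j\ge1}\frac{4^{1-j}}{j^2(j+1)\lambda_j}\simeq8.28,\label{c}
\end{align}
where $\lambda_j=3-4^{-j}\binom{2j+2}{j+1}$. The series is $4(\frac1{12}+\frac1{336}+\frac1{4392}+\cdots)$.

To derive Eq.~(\ref{main1}), take the field along $x$ and measure velocities in units of $\sqrt{T/m}$. Then $\phi_\pm=\pm\phi$, with $\phi$ real and odd. From here on $(f,g)=\av[fg]$, and a subscript 2 marks the collision partner. The conductivity is $\sigma=(\sigma_Q\Lambda^2/2\pi)(v_x,\mathcal L^{-1}v_x)$, with
\begin{multline}
\mathcal L\phi=\av[\eta\,(\phi-\phi_2)\,|\,v]\\
+2\,\av[\tilde\eta\,(\phi+\phi_2-\phi'-\phi_2')\,|\,v].
\end{multline}
Primes denote values after an isotropic collision. The first line has no final-state term because $\phi-\phi_2$ is odd in $u$. The second line describes identical bosons, which accounts for the factor 2. Its rate $\tilde\eta$ follows from Eq.~(\ref{log}) with a different scale $\tilde E_0$, so $\tilde\eta=1+O(\Lambda^{-1})$.

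Let $\mathcal L_0$ be the operator with $\eta=\tilde\eta=1$, which describes Maxwell molecules \cite{cc}. Let $L_j=L^{(1)}_j$ be the Laguerre polynomials. We use Mehler's formula: if $V=\rho v+\rho'v_2$ with $|\rho|^2+|\rho'|^2=1$, then
\begin{equation}\label{mehler}
\av\left[VL_j(|V|^2/2)\,\big|\,v\right]=\rho|\rho|^{2j}\,vL_j(|v|^2/2).
\end{equation}
An outgoing velocity has $\rho=(1\pm e^{i\beta})/2$. The average of $\rho|\rho|^{2j}$ over $\beta$ is $4^{-j-1}\binom{2j+2}{j+1}$. Hence the functions $e_j=v_xL_j(|v|^2/2)$ obey $\mathcal L_0e_j=\lambda_je_j$. Their norms are $(e_j,e_j)=j+1$.

Momentum conservation and Eq.~(\ref{eta}) give
\begin{equation}
\mathcal Lv_x=v_x+\frac2\Lambda g+O(\Lambda^{-2}),\qquad g=\av[y\,u_x|v].
\end{equation}
Insert the expansion $y=-\sum_{j\ge1}L_j(x)/[j(j+1)]$ and apply Eq.~(\ref{mehler}) with $V=u/\sqrt2$. The result is
\begin{equation}
g=-\sum_{j\ge1}\frac{2^{-j}e_j}{j(j+1)} .
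\end{equation}
Let $g_\kappa$ be this series truncated at $j=\kappa$. Take the trial function $\phi_t=v_x-(2/\Lambda)\mathcal L_0^{-1}g_\kappa$, with residual $r=v_x-\mathcal L\phi_t$. We have the identity
\begin{equation}\label{id}
(v_x,\mathcal L^{-1}v_x)=2(v_x,\phi_t)-(\phi_t,\mathcal L\phi_t)+(r,\mathcal L^{-1}r).
\end{equation}
Since $(v_x,\mathcal Lv_x)=\langle\eta\rangle$, the first two terms on the right sum to
\begin{equation}
1+\frac{\pi^2/2+3+4(g_\kappa,\mathcal L_0^{-1}g_\kappa)}{\Lambda^2}+O(\Lambda^{-3}).
\end{equation}
For the last term, note that $(\phi,\mathcal L\phi)\ge\frac12\av[\eta(\phi-\phi_2)^2]$ and $(r,\phi)=\frac12\av[(r-r_2)(\phi-\phi_2)]$. The Cauchy-Schwarz inequality then gives
\begin{equation}
0\le(r,\mathcal L^{-1}r)\le\tfrac12\av\left[(r-r_2)^2/\eta\right].
\end{equation}
In every $L^p$ we have $r=-(2/\Lambda)(g-g_\kappa)+O(\Lambda^{-2})$ and $1/\eta\to1$. The last term of Eq.~(\ref{id}) is thus at most $4[\|g-g_\kappa\|^2+o(1)]/\Lambda^2$. Letting $\Lambda\to\infty$ and then $\kappa\to\infty$ proves Eqs.~(\ref{main1}) and (\ref{c}).

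The scale $T_0$ can be computed deep in the disordered phase. Take a square array with $H=E_C\sum_in_i^2-E_J\sum_{\langle ij\rangle}\cos(\varphi_i-\varphi_j)$ and $T\ll E_J\ll E_C$. To first order in $E_J$, the carriers hop with amplitude $E_J/2$ and cannot share a site. A pair at rest has relative dispersion $2E_J(2-\cos k_x-\cos k_y)$. Its inverse $T$-matrix is minus the on-site Green function, which near threshold gives $[\ln(32E_J/E)+i\pi]/4\pi E_J$. Hence $E_0=32E_J$ and $T_0\simeq21.0E_J$, and Eq.~(\ref{main1}) has no free parameter.

We can also see why the $1/N$ expansion gives a constant. The $O(N)$ model has a singlet and a traceless symmetric $s$ wave, with phase shifts $\delta_S$ and $\delta_T$. A particle-hole pair is a singlet with probability $2/N$. Each of the $N-2$ neutral flavors scatters in the symmetric channel, and counts half as much in the force balance because only one partner is driven. Thus
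\begin{equation}
Z=\frac8N\sin^2\delta_S+\frac{2(N^2-4)}N\sin^2\delta_T .
\end{equation}
At large $N$, exchange of the auxiliary field is a contact interaction of strength $4\pi/Nm$, so $|\delta_T|=\pi/N$. The singlet still obeys Eq.~(\ref{log}). Taking $N\to\infty$ before $T\to0$ therefore gives $\sigma=(N/\pi)\sigma_Q$. At $N=2$ this is the value of Ref.~\cite{dp}. But the term that produces it carries the factor $N^2-4$ and is absent in the physical model.

A finite conductivity requires scattering that survives at threshold, and fractional statistics supplies it. One example is the same Ginzburg-Landau action coupled to a Chern-Simons field, whose disordered phase is a lattice Laughlin state \cite{ww}. More generally, take any gapped phase whose cheapest excitations are a mobile anyon and its antiparticle. Let $0<\theta<2\pi$ be their mutual braiding phase, oriented so that partial wave $l$ has Bessel index $\nu_l=|l+\theta/2\pi|$. Our second main result is that, as $T\to0$,
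\begin{equation}\label{main2}
\sigma_{xx}\to\pi\sigma_Q,\qquad\sigma_{yx}\to\pi\sigma_Q\cot\frac\theta2 .
\end{equation}
The second term adds to the Hall conductivity of the ground state. The dissipative part does not depend on $\theta$.

For a point flux, $S_l=e^{i\pi(|l|-\nu_l)}$ \cite{ab}. This equals $e^{-i\theta/2}$ for $l\ge0$ and $e^{i\theta/2}$ for $l<0$. Only the term $l=-1$ contributes to $Z_1$, so
\begin{equation}\label{ZAB}
Z_1=1-e^{i\theta}
\end{equation}
at every energy. The disc is then a point, and $\sigma=2\pi\sigma_Q/(1-e^{i\theta})$, which is Eq.~(\ref{main2}).

Now add a central potential of finite range $r_0$. Outside it the radial wave is $J_{\nu_l}+c_lJ_{-\nu_l}$. Barring a zero-energy resonance, matching at $r_0$ gives $c_l=O[(kr_0)^{2\nu_l}]$, with coefficients that fall factorially in $|l|$. Thus $Z_1$ tends to the value (\ref{ZAB}) as $E\to0$. To control higher energies, note that the $S_l$ approach their point-flux values rapidly once $|l|$ exceeds some $\ell=O(1+kr_0)$. This gives $|Z_1|=O(\ell)$. It also gives
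\begin{equation}
\tfrac14|1-e^{i\theta}|^2\le|S_\ell-S_{-\ell}|^2\le4\ell\,\re Z_1,
\end{equation}
by Eq.~(\ref{Z}) and the Cauchy-Schwarz inequality. So $1/R$ and $|Z|$ grow at most linearly in $k$, and dominated convergence applies to $A$, $B$ and $C$. The disc (\ref{disc}) collapses as $T\to0$, which proves Eq.~(\ref{main2}).

Non-Abelian anyons scatter as Abelian ones within each fusion channel $f$, with a phase $\theta_f$ \cite{lp}. Molecular chaos now includes the assumption that an incoming pair has the equilibrium channel probabilities $p_f=N_fd_f/d^2$. Here $N_f$ is the fusion multiplicity, and $d_f$ and $d$ are the quantum dimensions of the channel and the carrier. Each $Z_j$ is replaced by its average over $f$, which leaves the proof of Eq.~(\ref{disc}) unchanged. Channels with $\theta_f=0$ drop out at threshold by Eq.~(\ref{log}), and any other channel supplies the lower bound on $R$. Hence, for $M\ne1$,
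\begin{equation}\label{main3}
\sigma\to\frac{2\pi\sigma_Q}{1-M},\qquad M=\sum_fp_fe^{i\theta_f}.
\end{equation}
The number $M$ is the monodromy scalar of anyon interferometry, a ratio of modular $S$-matrix elements \cite{bss}. The real part of Eq.~(\ref{main3}) is
\begin{equation}
\sigma_{xx}\to\pi\sigma_Q\left[1+\frac{1-|M|^2}{|1-M|^2}\right]\ge\pi\sigma_Q .
\end{equation}
Equality holds exactly when all channels share one braiding phase. Any excess over $\pi\sigma_Q$ therefore signals non-Abelian statistics.

For a lattice Laughlin state at filling $1/q$, built from particles of charge $e_0$, we have $e^*=e_0/q$ and $\theta=\pm2\pi/q$. The total response is
\begin{equation}
\sigma_{xx}=\frac\pi{q^2}\frac{e_0^2}h,\qquad
\sigma_H=\frac{e_0^2}{qh}\left[1-\frac\pi q\cot\frac\pi q\right].
\end{equation}
The relative sign in $\sigma_H$ is fixed by the frictionless limit $Z\simeq-i\theta$. There the anyons screen the Chern-Simons electric field, to which the total current is proportional, and so cancel the ground-state Hall current. Cooper pairs at $q=2$ thus form a Bose metal with $\sigma_{xx}=\pi e^2/h$ and an unshifted Hall conductivity. For the charge-$e/4$ carriers of the Moore-Read state \cite{mr}, two equally likely channels have opposite phase factors. Then $M=0$ and $\sigma_{xx}=(\pi/8)e^2/h$, twice the Abelian value for that charge.

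These results require $\omega\ll n|Z_1|/\mu$ and a clean sample. An extrinsic relaxation rate $\Gamma$ enters Eq.~(\ref{kin}) as $\omega\to\omega+i\Gamma$. Equation (\ref{diss}) implies $|\langle w\rangle|\le A$, so
\begin{equation}
|\sigma|\le\frac{e^{*2}n}{\mu\Gamma}\propto\frac T\Gamma\,e^{-\Delta/T}.
\end{equation}
Reference \cite{dp} found this activated behavior for Ohmic dissipation, but argued that the metal is stable to weak disorder. Impurity scattering, however, also gives a rate that is not exponentially small, and within this description it has the same effect. Equations (\ref{main1}), (\ref{main2}) and (\ref{main3}) therefore describe the window $T\ll\Delta$, $n|Z_1|/\mu\gg\Gamma$, which reaches $T=0$ only in the clean limit. Coulomb forces must also be screened, as they otherwise dominate at threshold \cite{gsv}.

Finally, we have estimated but not bounded the terms omitted from Eq.~(\ref{kin}). Band nonparabolicity is suppressed by powers of $T$. Quantum degeneracy, three-body collisions and umklapp processes are exponentially small. The hydrodynamic long-time tail of a 2D fluid adds a logarithm with a prefactor of order $n/\mu T$, which umklapp processes or the sample size cut off. Within kinetic theory, the cancellation found by Dalidovich and Phillips thus leaves a finite conductivity at $T=0$ precisely when particles and holes braid nontrivially.

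\end{document}
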